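\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hess}{\mathrm{Hess}_{\H}}
\theoremstyle{plain}
\newtheorem{teor}{Theorem}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title[The Calabi-Yau problem on strong and amenable HKT manifolds]{The Calabi-Yau problem on strong HKT manifolds and on HKT manifolds with amenable holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the quaternionic Monge-Amp\`ere equation for arbitrary smooth data, and prove convergence of its parabolic version, on four classes of compact HKT manifolds: those admitting a strong HKT metric, the homogeneous ones, instanton circle bundles over $3$-Sasakian manifolds, and those with trivial canonical bundle and amenable Obata holonomy. The first three classes contain simply connected manifolds which are not hyperk\"ahler. The last case proves the Alesker-Verbitsky conjecture for amenable holonomy in every dimension, and rests on a rigidity theorem for the Obata connection.
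\end{abstract}

\maketitle

\section{Introduction}
Consider a manifold $M$ of dimension $4n$ carrying three complex structures with $IJ=-JI=K$. Such a {\em hypercomplex} manifold has exactly one torsion-free connection $\nabla$ for which $I,J,K$ are parallel, the {\em Obata connection}. A metric $g$ invariant under $I,J,K$ is called {\em hyperhermitian}, and it is encoded by the form $\Omega=\omega_J+i\omega_K\in\Lambda^{2,0}_I$. One says that $g$ is HKT when $\partial\Omega=0$, and {\em strong} HKT when in addition $\partial\bar\partial\omega_I=0$, that is, when the Bismut torsion is closed \cite{GP}. The strong structures are those originally considered by Howe and Papadopoulos \cite{HP}.

The quaternionic Calabi problem of Alesker and Verbitsky \cite{AV10} asks, for a compact HKT manifold and $F\in C^\infty(M)$, for a smooth function $\varphi$ and a constant $b>0$ with
\begin{equation}\label{QMA}
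(\Omega+\partial\partial_J\varphi)^n=b\,{\rm e}^F\Omega^n\,,\qquad \Omega+\partial\partial_J\varphi>0\,,
\end{equation}
where $\partial_J=J^{-1}\bar\partial J$. They conjectured that a solution exists when the canonical bundle of $(M,I)$ is holomorphically trivial.

The $C^0$ estimate holds in general \cite{AS,Sr}, and the difficulty is the bound on the Laplacian. Alesker \cite{Al} obtained it on flat hyperk\"ahler manifolds. Bedulli, Gentili and Vezzoni \cite{BGV1}, and independently Zhang \cite{Zh}, recovered his theorem by means of the flow
\begin{equation}\label{flow}
\varphi_t=\log\frac{(\Omega+\partial\partial_J\varphi)^n}{\Omega^n}-F\,,\qquad \varphi(\cdot,0)=0\,.
\end{equation}
Dinew and Sroka \cite{DS} solved \eqref{QMA} on all compact hyperk\"ahler manifolds (see \cite{BGV2} for the flow), and Gentili and Vezzoni \cite{GV3} recently did so on locally conformally hyperk\"ahler ones. All these results need local hyperk\"ahler metrics. Without them, smooth solutions were found for symmetric data on some nilmanifolds and on ${\rm SU}(3)$ \cite{GV1,GV2}, and continuous solutions were found on locally flat manifolds with trivial canonical bundle \cite{GTV}.

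The following theorem assumes neither flatness nor local hyperk\"ahler metrics. We call a linear group {\em amenable} if its closure is.

\begin{teor}\label{main}
Let $(M,I,J,K,g)$ be a compact connected HKT manifold satisfying one of the following conditions:
\begin{enumerate}
\item[(a)] $(I,J,K)$ admits a strong HKT metric;
\item[(b)] the automorphism group of $(I,J,K)$ is transitive;
\item[(c)] $(M,I,J,K)$ is an instanton circle bundle over a $3$-Sasakian manifold;
\item[(d)] the canonical bundle of $(M,I)$ is holomorphically trivial and the holonomy group of $\nabla$ is amenable.
\end{enumerate}
Then for every $F\in C^\infty(M)$ the solution $\varphi$ of \eqref{flow} exists for all $t\geq0$, and
$$
\tilde\varphi=\varphi-\frac{1}{{\rm Vol}(g)}\int_M\varphi\,dV_g
$$
converges in $C^\infty$ to a solution of \eqref{QMA}.
\end{teor}

The four conditions concern only the hypercomplex structure; $g$ and $F$ are arbitrary. Case (a) contains the theorem of Dinew and Sroka. Case (b) contains all the compact Lie groups and homogeneous spaces of Joyce \cite{Jo}, with any HKT metric. The manifolds in (c), whose definition is recalled in section \ref{pre}, come from \cite{Jo,BGM} and include many inhomogeneous simply connected examples (see also \cite{Ma}). We know of no earlier solution of \eqref{QMA} for all data on a simply connected manifold which is not hyperk\"ahler.

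Case (d) proves the Alesker-Verbitsky conjecture for amenable holonomy, and by \cite{Ve09} it gives a balanced HKT metric in every HKT class of such a manifold. It applies to HKT nilmanifolds \cite{BDV} and to Swann's torus bundles over hyperk\"ahler manifolds \cite{Sw}. By the Tits alternative it also applies to every locally flat HKT manifold with trivial canonical bundle whose fundamental group has no non-abelian free subgroup. The conjectures of Markus and Auslander on affine manifolds together predict that this hypothesis on the fundamental group is automatic.

\medskip
The proof is organized as follows.
\begin{enumerate}
\item[Step 1.] To a hyperhermitian metric $h$ we attach a curvature quantity $B_h$, and we prove an inequality of Aubin-Yau type in which all the third order terms are absorbed (Lemma \ref{key}).

\item[Step 2.] We bound the Laplacian of $\varphi$ whenever $B_h$ can be made almost nonnegative (Lemmas \ref{zero} and \ref{lap}).

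\item[Step 3.] In cases (a) and (c) we find a metric with $B_h\geq0$ (Lemmas \ref{strong} and \ref{circle}).

\item[Step 4.] In case (d) we show by Hodge theory that the holonomy cannot dilate the graded pieces of a parallel filtration. This makes $B_h$ almost nonnegative on a finite cover (Lemmas \ref{rigid} and \ref{amen}).

\item[Step 5.] We treat (b) by differentiating along the symmetries, and we deduce convergence (Lemmas \ref{hom} and \ref{conv}).
\end{enumerate}

Step 1 sharpens the third order inequality of \cite[Proposition 3.1]{Al} and its extension in \cite{GV3}, and the test function of Step 2 is the one of \cite{GV3}. The condition $B_h\geq0$ plays the role of nonnegative bisectional curvature in Aubin's early work on the Calabi conjecture \cite{Au}; like the Ma-Trudinger-Wang condition \cite{MTW}, it involves only orthogonal pairs. Step 4 combines the first order argument of Green and Lazarsfeld \cite{GL}, a formality argument as in Goldman and Millson \cite{GM}, and an analogue of the radiance obstruction of Goldman and Hirsch \cite{GH}. The use of symmetries in Step 5 goes back to Bedford and Taylor \cite{BT}.

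\begin{rem}
We do not prove the Alesker-Verbitsky conjecture in full. It remains open when the Obata holonomy is not amenable. We know of no compact HKT manifold with trivial canonical bundle for which this happens.
\end{rem}

\section{Preliminaries}\label{pre}
Write $I_0,I_1,I_2,I_3$ for ${\rm id},I,J,K$. For a tangent vector $X$ and a function $u$ set
$$
\square_X=\sum_{a=0}^3\nabla^2_{I_aX,I_aX}\,,\qquad \Hess u(X,Y)=\sum_{a=0}^3\nabla^2u(I_aX,I_aY)\,.
$$
In expressions such as $\nabla_Xh(Y,Z)$ and $\square_Xh(Y,Z)$ the tensor $h$ is differentiated first and evaluated afterwards.

The form $\partial\partial_Ju$ corresponds to the symmetric tensor $\kappa\Hess u$ for a universal $\kappa>0$, and the HKT metrics are those which are locally of this form \cite{AV06,BaSw}. Replacing $\varphi(x,t)$ by $\kappa\varphi(x,t/\kappa)$ turns \eqref{flow} into
\begin{equation}\label{flow2}
\varphi_t=\tfrac14\log\det(g^{-1}w)-F\,,\qquad w=g+\Hess\varphi\,.
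\end{equation}
Here $\det$ and $\Tr$ are the real determinant and trace. For hyperhermitian $w$ we put
$$
\tr_wg=\tfrac14\Tr(w^{-1}g)\,,\qquad \Delta_wu=\tr_w\Hess u=\Tr(w^{-1}\nabla^2u)\,.
$$
The linearization of \eqref{flow2} is $\partial_t-\Delta_w$, and $\Delta_w\varphi=n-\tr_wg$.

The curvature $R(X,Y)$ of $\nabla$ commutes with $I,J,K$. It is also of type $(1,1)$ for each of them, because $\nabla$ induces the three holomorphic structures of the tangent bundle. For $b\neq0$ the tensor $\sum_aI_aX\otimes I_bI_aX$ is skew, and it changes sign under $I_c\otimes I_c$ if $c\neq0,b$. Therefore
\begin{equation}\label{R1}
\sum_aR(I_aX,I_bI_aX)=0\,,\qquad b=1,2,3\,.
\end{equation}

\begin{lem}\label{ident}
Every HKT metric $w$ satisfies
\begin{align}
\nabla_Yw(X,X)&=\sum_a\nabla_{I_aX}w(I_aX,Y)\,,\label{I1}\\
\square_Yw(X,X)&=\square_Xw(Y,Y)\,.\label{I2}
\end{align}
\end{lem}
\begin{proof}
Let $S=\sum_aR(I_aX,Y)I_aX$. The Bianchi identity gives $R(I_aX,Y)X=I_aR(X,Y)X-R(X,I_aX)Y$, so that
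$$
S=-2R(X,Y)X-\sum_{a\geq1}I_aR(X,I_aX)Y\,.
$$
Replace $X$ by $I_cX$, which does not change $S$, and sum over $c$. By \eqref{R1} we get $4S=-2S$, hence $S=0$.

Locally $w=\Hess u$, and the right-hand side of \eqref{I1} is
$$
\sum_{a,b}\nabla^3u(I_aX,I_bI_aX,I_bY)\,.
$$
For $b\neq0$ the sum over $a$ is skew in the first two arguments, so it vanishes by \eqref{R1}. For $b=0$ it equals $\sum_a\nabla^3u(Y,I_aX,I_aX)-du(S)=\nabla_Yw(X,X)$. This proves \eqref{I1}.

Differentiating \eqref{I1} we find
$$
\square_Yw(X,X)=\sum_{a,b}\nabla^2_{I_bY,I_aX}w(I_aX,I_bY)\,.
$$
Exchanging the two derivatives produces only sums of the form $S$. So this expression is symmetric in $X$ and $Y$.
\end{proof}

Let $h$ be any hyperhermitian metric. By an {\em $h$-orthonormal pair} we mean two $h$-unit vectors $X,Y$ spanning $h$-orthogonal quaternionic lines. For such a pair define
\begin{equation}\label{B}
B_h(X,Y)=\frac12\sum_{b}\Big(\sum_a\nabla_{I_aX}h(I_aX,I_bY)\Big)^2-\square_Xh(Y,Y)\,.
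\end{equation}
We call a compact hypercomplex manifold {\em almost nonnegative} if for every $\varepsilon>0$ it has a hyperhermitian metric $h$ such that
\begin{equation}\label{AN}
B_h(X,Y)\geq-\varepsilon\,g(X,X)\qquad\text{for all $h$-orthonormal pairs.}
\end{equation}
This property does not depend on the fixed metric $g$.

\begin{lem}\label{key}
Let $h$ be a hyperhermitian metric on a compact hypercomplex manifold. There is a constant $C$ such that every HKT metric $w$ satisfies
$$
\Delta_w\tr_hw\geq\tfrac14\Delta_h\log\det(h^{-1}w)+\sum_{i\neq j}\frac{\lambda_j}{\lambda_i}B_h(v_i,v_j)-C\,.
$$
Here $v_1,\dots,v_n$ is a quaternionic $h$-orthonormal basis diagonalizing $w$ at the given point, and $\lambda_i=w(v_i,v_i)$.
\end{lem}
\begin{proof}
Greek indices refer to the real basis $\{f_\alpha\}=\{I_av_i\}$. We write $\alpha\in[i]$ and $\lambda_\alpha=\lambda_i$ when $f_\alpha$ is one of the $I_av_i$. A comma denotes covariant differentiation, and $O(1)$ is a quantity bounded independently of $w$. We have
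\begin{align*}
\Delta_w\tr_hw&=\frac14\sum\frac{w_{\mu\mu,\alpha\alpha}}{\lambda_\alpha}-\frac12\sum\frac{h_{\mu\beta,\alpha}w_{\mu\beta,\alpha}}{\lambda_\alpha}+\frac12\sum\frac{\lambda_\beta}{\lambda_\alpha}h_{\mu\beta,\alpha}^2-\sum_{i,j}\frac{\lambda_j}{\lambda_i}\square_{v_i}h(v_j,v_j)\,,
\end{align*}
$$
\tfrac14\Delta_h\log\det(h^{-1}w)=\frac14\sum\frac{w_{\alpha\alpha,\mu\mu}}{\lambda_\alpha}-\frac14\sum\frac{w_{\alpha\beta,\mu}^2}{\lambda_\alpha\lambda_\beta}+O(1)\,.
$$
The first sums in these two formulas are equal by \eqref{I2}.

Every symmetric tensor $P$ invariant under $I,J,K$ is a combination of tensors $\sum_aI_aX\otimes I_aX$. Hence \eqref{I1} gives $\sum_{\mu,\beta}P_{\mu\beta}w_{\mu\beta,\alpha}=4\sum_{\mu,\beta}P_{\mu\beta}w_{\alpha\beta,\mu}$. We apply this to $P_{\mu\beta}=h_{\mu\beta,\alpha}$ and average over the four substitutions $(f_\alpha,f_\beta)\mapsto(I_af_\alpha,I_af_\beta)$. The result is
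$$
\frac12\sum\frac{h_{\mu\beta,\alpha}w_{\mu\beta,\alpha}}{\lambda_\alpha}=\sum\frac{\Gamma_{\mu\alpha\beta}\,w_{\alpha\beta,\mu}}{\lambda_\alpha}\,,\qquad
\Gamma_{\mu\alpha\beta}:=\frac12\sum_a\nabla_{I_af_\alpha}h(f_\mu,I_af_\beta)\,.
$$
Fix $\alpha\in[i]$ and $j$, and let $p_a$ be the vector $h$-dual to $\nabla_{I_af_\alpha}h(\cdot,v_j)$. Since $\sum_bI_b^{-1}LI_b=0$ for $L=I,J,K$,
$$
\sum_{\mu,\,\beta\in[j]}\Gamma_{\mu\alpha\beta}^2=\frac14\sum_b\Big|\sum_aI_aI_bp_a\Big|^2=\sum_a|p_a|^2=\frac14\sum_{\mu,\,\alpha'\in[i],\,\beta\in[j]}h_{\mu\beta,\alpha'}^2\,.
$$
Thus $\sum\frac{\lambda_\beta}{\lambda_\alpha}\Gamma_{\mu\alpha\beta}^2=\sum\frac{\lambda_\beta}{\lambda_\alpha}h_{\mu\beta,\alpha}^2$. This is exactly what is needed to complete the square. With
$$
W_{\mu\alpha\beta}=w_{\alpha\beta,\mu}-\lambda_\beta\Gamma_{\mu\alpha\beta}-\lambda_\alpha\Gamma_{\mu\beta\alpha}
$$
we obtain
\begin{equation}\label{square}
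\Delta_w\tr_hw=\tfrac14\Delta_h\log\det(h^{-1}w)+\frac14\sum\frac{W_{\mu\alpha\beta}^2}{\lambda_\alpha\lambda_\beta}-\sum_{i\neq j}\frac{\lambda_j}{\lambda_i}\square_{v_i}h(v_j,v_j)+O(1)\,.
\end{equation}

It remains to extract the first term of \eqref{B} from the square. The tensor $W$ is symmetric and invariant under $I,J,K$ in its last two arguments. Fix $i\neq j$, and for $\beta\in[j]$ put
$$
\tau_\beta=\sum_{\alpha\in[i]}h_{\alpha\beta,\alpha}\,,\qquad z_\beta=\lambda_i^{-1}W(f_\beta,v_i,v_i)\,.
$$
As $I_a^{-1}=-I_a$ for $a\neq0$, we have $\sum_{\alpha\in[i]}\Gamma_{\alpha\alpha\beta}=\frac12(1-3)\tau_\beta=-\tau_\beta$. So \eqref{I1} reads
$$
\sum_{\alpha\in[i]}W_{\alpha\alpha\beta}=\lambda_j\tau_\beta+\lambda_i\big(z_\beta+O(1)\big)\,.
$$
Consider the terms of the square in \eqref{square} with two indices in $[i]$ and one in $[j]$. By invariance, $\sum_{\beta\in[j]}W_{\mu\alpha\beta}^2$ does not depend on $\alpha\in[i]$. These terms therefore add up to
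\begin{align*}
\sum_{\beta\in[j]}\Big(\frac{2}{\lambda_i\lambda_j}\sum_{\alpha\in[i]}W_{\alpha\alpha\beta}^2+z_\beta^2\Big)
&\geq\sum_{\beta\in[j]}\Big(\frac{\big(\lambda_j\tau_\beta+\lambda_i(z_\beta+O(1))\big)^2}{2\lambda_i\lambda_j}+z_\beta^2\Big)\\
&\geq\frac{\lambda_j}{2\lambda_i}\sum_{\beta\in[j]}\tau_\beta^2-C\,.
\end{align*}
Different ordered pairs $(i,j)$ use different terms, and the lemma follows.
\end{proof}

Next we describe the manifolds in case (c) of Theorem \ref{main}. Let $S$ be a compact $3$-Sasakian manifold. Its cone carries a hyperk\"ahler metric $g_0=dr^2+r^2g_S$, with Levi-Civita connection $\nabla^0$, and $V=r\partial_r$ satisfies $\nabla^0V={\rm id}$. An {\em instanton circle bundle} is a principal circle bundle $M\to S$ with a connection form $\theta_0$ whose curvature $\eta=d\theta_0$, pulled back to the cone, is of type $(1,1)$ for $I,J,K$. Any normalization of $\theta_0$ is allowed.

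Matching $\theta_0$ with $d\log r$ identifies the invariant tensors on $M$ with the dilation invariant tensors on the cone. This transfers $I,J,K$ and $V$ to $M$, while the bracket of invariant fields changes by $-\eta(X,Y)V$.

We let quaternions act on the right by $Xi=-IX$, $Xj=-JX$, $Xk=-KX$. A real bilinear form invariant under $I,J,K$ is then the real part of a unique $\H$-valued form $c$ with $c(Xp,Yq)=\bar p\,c(X,Y)q$. Let $\hat g_0$ and $\hat\eta$ have real parts $g_0$ and $\eta/2$. The formula
$$
\nabla_XY=\nabla^0_XY-V\hat\eta(X,Y)
$$
for invariant fields defines a torsion-free connection on $M$ preserving $I,J,K$. So $M$ is hypercomplex, and this is its Obata connection.

\medskip
Finally we recall some Hodge theory. Let $M$ be a compact HKT manifold with holomorphically trivial canonical bundle. By \cite{Ve07} there is a $\nabla$-parallel $(2n,0)$-form $\Theta$ which is a positive multiple of $\Omega^n$. Put $\sigma\gamma=J^{-1}\bar\gamma$ for $\gamma\in\Lambda_I^{p,0}$. On $(p,0)$-forms with values in a complex bundle $E$ with connection, define
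$$
\partial=\sum_r\phi^r\wedge\nabla_{Z_r}\,,\qquad\partial_J=\sum_r\sigma\phi^r\wedge\nabla_{\bar Z_r}\,,
$$
where $Z_r,\phi^r$ are dual $(1,0)$-frames. Then $\sigma\partial=\partial_J\sigma$ and $\sigma\partial_J=-\partial\sigma$. For a scalar form $\gamma$ of degree $2n-1$, Stokes' theorem gives $\int_M\partial\gamma\wedge\bar\Theta=\int_M\partial_J\gamma\wedge\bar\Theta=0$.

The relations $\partial^2=\partial_J^2=\partial\partial_J+\partial_J\partial=0$ hold exactly when the curvature of $E$ is of type $(1,1)$ for $I,J,K$. We then call $E$ an {\em instanton}.

Let $\Lambda$ be the contraction with $\Omega^{-1}$, and take adjoints with respect to the volume form $\Omega^n\wedge\bar\Theta$. Verbitsky's identities \cite{Ve02} state that $[\Lambda,\partial]=c\,\partial_J^*$ and $[\Lambda,\partial_J]=-c\,\partial^*$, where $c\neq0$ depends only on conventions. They are of first order, so they hold with coefficients in any unitary connection, as one sees in a unitary frame parallel at a point. For a unitary instanton they have the same consequences as the K\"ahler identities. Namely, for $\vartheta\in\R$ the operators
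\begin{equation}\label{D}
D=\cos\vartheta\,\partial+\sin\vartheta\,\partial_J\,,\qquad D'=-\sin\vartheta\,\partial+\cos\vartheta\,\partial_J
\end{equation}
are anticommuting differentials, the four operators $\partial,\partial_J,D,D'$ have the same Laplacian, and a $D$-closed, $D'$-exact form is $D'D$-exact.

\section{Proof of the Result}
Let $(M,I,J,K,g)$ be a compact connected HKT manifold, and let $\varphi$ be the solution of \eqref{flow2} on its maximal interval $[0,T)$. The letter $C$ stands for constants independent of time, which may change at each occurrence. The first lemma is as in \cite{BGV1}.

\begin{lem}\label{zero}
The functions $\varphi_t$, $\tilde\varphi_t$, $\tilde\varphi$ and $\log\det(g^{-1}w)$ are bounded on $M\times[0,T)$.
\end{lem}
\begin{proof}
We have $(\partial_t-\Delta_w)\varphi_t=0$, so $|\varphi_t|\leq\max|F|$. This bounds $\tilde\varphi_t$ and the determinant. At each time $\varphi$ solves a quaternionic Monge-Amp\`ere equation with bounded datum $F+\varphi_t$. By \cite{AS,Sr}, the oscillation of such a solution is bounded in terms of the HKT structure and the $C^0$ norm of the datum.
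\end{proof}

In particular $\tr_wg\geq C^{-1}$ everywhere, and a bound $\tr_wg\leq C$ at a point implies a bound $w\leq Cg$ at that point.

\begin{lem}\label{lap}
If $(M,I,J,K)$ is almost nonnegative, then $w\leq Cg$ on $M\times[0,T)$.
\end{lem}
\begin{proof}
Let $A=1+\sup|\tilde\varphi|$ and $u=A+\tilde\varphi$, so that $1\leq u\leq2A$. Choose $h$ satisfying \eqref{AN} with $\varepsilon=1/(4A)$. We have $\partial_t\tr_hw=\Delta_h\varphi_t$, and $\varphi_t$ differs from $\frac14\log\det(h^{-1}w)$ by a fixed function. Since $\sum_ig(v_i,v_i)/\lambda_i=\tr_wg$, Lemmas \ref{key} and \ref{zero} give
$$
(\partial_t-\Delta_w)\tr_hw\leq C+\varepsilon\,\tr_hw\,\tr_wg\,,\qquad(\partial_t-\Delta_w)u\geq\tr_wg-C\,.
$$
Fix $T'<T$, and let $m$ be the maximum of $\tr_hw/u$ on $M\times[0,T']$, attained at $(x_0,t_0)$. If $t_0=0$ or $m\leq1$, then $m$ is bounded. Otherwise we use that $\tr_hw-mu$ attains its maximum $0$ at $(x_0,t_0)$. There
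$$
0\leq C+\varepsilon mu\,\tr_wg-m(\tr_wg-C)\leq C+m\big(C-\tfrac12\tr_wg\big)\,.
$$
Hence $\tr_wg\leq C$ and $w\leq Cg$ at $(x_0,t_0)$. So $m\leq C$, independently of $T'$.
\end{proof}

\begin{lem}\label{strong}
A strong HKT metric $h$ satisfies $\square_Xh(Y,Y)=0$ for all $X,Y$. In particular $B_h\geq0$.
\end{lem}
\begin{proof}
Since $\nabla$ is torsion-free and preserves $I$, the equation $\partial\bar\partial\omega_I=0$ gives
$$
\nabla^2_{Z,\bar Z}h(U,\bar U)+\nabla^2_{U,\bar U}h(Z,\bar Z)-\nabla^2_{U,\bar Z}h(Z,\bar U)-\nabla^2_{Z,\bar U}h(U,\bar Z)=0
$$
for all $(1,0)$-vectors $Z,U$. Let $Z_1=(X-iIX)/\sqrt2$ and $Z_2=(JX-iKX)/\sqrt2$, and define $U_1,U_2$ from $Y$ in the same way. By \eqref{R1} and \eqref{I1},
$$
\sum_r\nabla^2_{Z_r,\bar Z_r}=\tfrac12\square_X\,,\qquad\sum_r\nabla_{\bar Z_r}h(Z_r,\bar U)=\nabla_{\bar U}h(X,X)\,.
$$
Summing the first equation over $Z=Z_r$ and $U=U_s$ we get
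$$
\square_Xh(Y,Y)+\square_Yh(X,X)-\tfrac12\square_Yh(X,X)-\tfrac12\square_Xh(Y,Y)=0\,,
$$
and \eqref{I2} concludes the proof.
\end{proof}

\begin{lem}\label{circle}
An instanton circle bundle over a compact $3$-Sasakian manifold has a hyperhermitian metric $h$ with $B_h\geq0$.
\end{lem}
\begin{proof}
Consider the invariant $\H$-valued tensors
$$
\theta(Y)=r^{-2}\hat g_0(V,Y)\,,\qquad k(X,Y)=r^{-2}\hat g_0(X,Y)-\overline{\theta(X)}\,\theta(Y)\,.
$$
The form $k$ is semipositive with kernel $V\H$, and this line lies in the kernel of $\hat\eta$. We take $h=\Re\,\hat h$, where $\hat h=k+\delta\,\bar\theta\otimes\theta$ and $\delta>0$ is small.

Write $x,y,z$ for $\theta(X),\theta(Y),\theta(Z)$, and $|X|^2=k(X,X)$. From $\nabla^0V={\rm id}$ and the formula for $\nabla$ we find
\begin{align*}
\nabla_Z\theta(Y)&=k(Z,Y)+\hat\eta(Z,Y)-zy\,,\\
\nabla_Zk(X,Y)&=-2\Re(z)\,k(X,Y)-k(X,Z)\,y-\bar x\,k(Z,Y)\,.
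\end{align*}
Let $e_0,\dots,e_3$ be the quaternion units and $X_a=Xe_a$. Put $p=k(X,Y)$, $\nu=\hat\eta(X,Y)$ and $m=p+\nu$, so that $\nabla_{X_a}\theta(Y)=\bar e_am-xe_ay$. We use the identities
$$
\sum_a\Re(qe_a)\bar e_a=q\,,\qquad\sum_ae_aqe_a=\sum_a\bar e_aq\bar e_a=-2\bar q\,,\qquad\sum_a\bar e_aqe_a=4\Re\,q\,.
$$
They give
$$
\sum_a\nabla_{X_a}k(X_a,Y)=-4|X|^2y\,,\qquad\sum_a\nabla_{X_a}\theta(X_a)=4|X|^2+2|x|^2\,.
$$
Moreover $\sum_a\nabla_{X_a}\hat\eta(X_a,Y)=0$. Indeed, by the argument for \eqref{R1},
$$
0=\sum_ad\eta(I_aX,II_aX,IY)=2\sum_a\nabla_{I_aX}\eta(I_aX,Y)
$$
for all $Y$. Differentiating once more we obtain
\begin{align*}
\square_X\theta(Y)&=-8|X|^2y-4|x|^2y-4xm\,,\\
\square_X(\bar\theta\otimes\theta)(Y,Y)&=2\sum_a|\bar e_am-xe_ay|^2+2\Re\big(\bar y\,\square_X\theta(Y)\big)=8|m|^2-16|X|^2|y|^2\,,\\
\square_Xk(Y,Y)&=-8|X|^2|Y|^2+8|X|^2|y|^2-8\Re(\bar mp)\,.
\end{align*}
We also have
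$$
\tau:=-\frac14\sum_a\nabla_{X_a}\hat h(X_a,Y)=(1-\delta)|X|^2y+\frac\delta2\big(|x|^2y+xm\big)\,.
$$
The first term of \eqref{B} is $8|\tau|^2$. Therefore
$$
\tfrac18B_h(X,Y)=|\tau|^2+|X|^2|Y|^2-(1-2\delta)|X|^2|y|^2+\Re(\bar mp)-\delta|m|^2\,.
$$
For an $h$-orthonormal pair, $|X|^2+\delta|x|^2=1$ and $p=-\delta\bar xy$. Then $2\tau=(1-\delta)(1+|X|^2)y+\delta x\nu$, and the inequality $|\tau-(1-\delta)y|^2\geq0$ becomes
$$
|\tau|^2\geq(1-\delta)^2|X|^2|y|^2-(1-\delta)\Re(\bar p\nu)\,.
$$
Hence
$$
\tfrac18B_h(X,Y)\geq|X|^2|Y|^2+|p|^2+\delta\,\Re(\bar p\nu)-\delta|m|^2\,.
$$
Since $|p|+|\nu|\leq C|X||Y|$ with $C$ independent of $\delta$, this is nonnegative for small $\delta$.
\end{proof}

The computation is local. With $\eta=0$ it applies to every compact quotient of a hyperk\"ahler cone by homotheties preserving $I,J,K$, and so it also recovers the solvability theorem of \cite{GV3}.

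The next lemma is the rigidity statement behind case (d).

\begin{lem}\label{rigid}
Assume that the canonical bundle of $(M,I)$ is holomorphically trivial. Let $0=\mathcal F_0\subsetneq\dots\subsetneq\mathcal F_\ell=TM$ be parallel quaternionic subbundles. If every $Q_j=\mathcal F_j/\mathcal F_{j-1}$ has a parallel conformal class of hyperhermitian metrics, then every such class contains a parallel metric.
\end{lem}
\begin{proof}
Choose metrics $k_j$ in these classes. On $Q_j$ we have $\nabla=\nabla^j+\chi_j$, where $\nabla^j$ preserves $k_j$ and $\chi_j$ is a real $1$-form. The curvature of $\nabla^j$ and the form $d\chi_j$ are the skew and the symmetric part of the curvature of $Q_j$. So both are of type $(1,1)$ for $I,J,K$. With $\alpha_j=\chi_j^{1,0}$ and $\beta_j=\sigma\alpha_j$ this gives
$$
\partial\alpha_j=0\,,\qquad\partial_J\beta_j=0\,,\qquad\partial\beta_j=-\partial_J\alpha_j\,.
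$$
Thus $\partial\beta_j=\partial\partial_Ju_j$ for some function $u_j$, which can be taken real because $\partial\beta_j$ is fixed by $\sigma$. Replacing $k_j$ by ${\rm e}^{2u_j}k_j$ replaces $\chi_j$ by $\chi_j-du_j$. We may therefore assume that $\alpha_j,\beta_j$ are closed under both $\partial$ and $\partial_J$. By Verbitsky's identities they are then harmonic. We shall prove that they vanish.

Let $r_j$ be the quaternionic rank of $Q_j$. The bundle $\bigotimes_j\det Q_j^{1,0}$ has the $\nabla$-parallel section $\Theta^{-1}$. Differentiating the logarithm of its norm shows that $\sum r_j\chi_j=du$ for a real function $u$. Then $\partial\partial_Ju=0$, so $u$ is constant and
\begin{equation}\label{sum}
\sum_jr_j\alpha_j=0\,.
\end{equation}
This settles the case $n=1$, and we assume $n\geq2$.

\smallskip
{\em A circle of unitary instantons.} For $\vartheta\in\R$ let $\gamma_j=\cos2\vartheta\,\alpha_j+\sin2\vartheta\,\beta_j$. Let $E_j^\vartheta$ be the bundle $Q_j^{1,0}$ with the unitary connection $\nabla^j+\gamma_j-\bar\gamma_j$. Its operators $\partial$ and $\partial_J$ are obtained from those of $\nabla^j$ by adding $\gamma_j$ and $-\sigma\gamma_j$. So $E_j^\vartheta$ is an instanton. Moreover
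$$
\cos\vartheta\,\gamma_j-\sin\vartheta\,\sigma\gamma_j=\cos\vartheta\,\alpha_j+\sin\vartheta\,\beta_j\,.
$$
Hence the operator $D$ in \eqref{D}, taken with the same angle $\vartheta$, is the same for $E_j^\vartheta$ and for $(Q_j^{1,0},\nabla)$.

Let $\mathcal H_j^\vartheta$ be the space of harmonic $E_j^\vartheta$-valued $(1,0)$-forms. Fix $\vartheta$ where $\sum_j\dim\mathcal H_j^\vartheta$ is minimal. By upper semicontinuity every $\dim\mathcal H_j^\vartheta$ is constant nearby. So any $s\in\mathcal H_j^\vartheta$ extends to a smooth family of harmonic forms. Differentiating $\partial s=0$ with respect to $\vartheta$ gives
$$
2\,\sigma\gamma_j\wedge s=-\partial\dot s\,.
$$
The forms $\gamma_j$, $\sigma s$ and $\Omega$ are $\partial$-closed, and $\gamma_j\wedge\sigma\gamma_j=\alpha_j\wedge\beta_j$. If $s^k$ are the components of $s$ in a local unitary frame, Stokes' theorem yields
$$
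\int_M\alpha_j\wedge\sigma\alpha_j\wedge\sum_ks^k\wedge\sigma s^k\wedge\Omega^{n-2}\wedge\bar\Theta=0\,.
$$
Up to a positive constant, the integrand is $|\alpha_j|^2\sum_k|s^k_\perp|^2\,\Omega^n\wedge\bar\Theta$, where $\perp$ denotes the component orthogonal to $\alpha_j$ and $\beta_j$. We conclude that
\begin{equation}\label{span}
s^k\in{\rm span}(\alpha_j,\beta_j)\quad\text{wherever }\alpha_j\neq0\,,\qquad\text{for all }s\in\mathcal H_j^\vartheta\,.
\end{equation}

\smallskip
{\em A harmonic coframe.} Let $E=\bigoplus_jE_j^\vartheta$. By \eqref{sum}, $\Theta^{-1}$ is a parallel section of $\det E$. We use it to regard the power $e^{2n}\in\Lambda^{2n,0}_I\otimes\det E$ of an $E$-valued $(1,0)$-form $e$ as a scalar form, and we set
$$
v(e)=\int_Me^{2n}\wedge\bar\Theta\,.
$$
We claim that $v(s)\neq0$ for some harmonic $s$.

Split the filtration so as to identify $T^{1,0}M$ with $E$. The operator $D$ of the Obata connection becomes $D+N$, where $N$ is a $(1,0)$-form mapping each $E_j^\vartheta$ to $\bigoplus_{i<j}E_i^\vartheta$. Let $e$ be the identity of $T^{1,0}M$, viewed as an $E$-valued form. It is $\nabla$-parallel, so $(D+N)e=0$. Also $v(e)\neq0$, because $e^{2n}$ is a nonzero constant multiple of $\Theta$.

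Add a trivial line bundle $E^\vartheta_{\ell+1}=\C$ and put
$$
\mathcal N=\begin{pmatrix}N&e\\0&0\end{pmatrix}=\sum_{k\geq1}\mathcal N_k\,,
$$
where $\mathcal N_k$ lowers the index $j$ by $k$. Then $(D+\mathcal N)^2=0$. Conjugating $D+\mathcal N$ by a block unitriangular automorphism $\left(\begin{smallmatrix}U&\xi\\0&1\end{smallmatrix}\right)$ gives an operator of the same shape, with
$$
D+N'=U(D+N)U^{-1}\,,\qquad e'=Ue-(D+N')\xi\,.
$$
Here $Ue$ is $(D+N')$-closed, $\det U=1$ and $N'$ is traceless. So $e'^{2n}-e^{2n}$ is $D$-exact, and $v(e')=v(e)$.

By such conjugations we can achieve $D'\mathcal N=0$. Indeed, suppose that $D'\mathcal N_i=0$ for $i<k$. Then $D\mathcal N_k=-\sum_{i<k}\mathcal N_i\wedge\mathcal N_{k-i}$ is $D'$-closed, so $D'\mathcal N_k$ is $D$-closed. Hence $D'\mathcal N_k=D'D\psi$ for an endomorphism $\psi$ lowering the index by $k$. Conjugation by $1+\psi$ preserves $\mathcal N_i$ for $i<k$ and replaces $\mathcal N_k$ by the $D'$-closed form $\mathcal N_k-D\psi$.

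After $\ell$ steps we have an $E$-valued form $e'$ with $D'e'=0$ and $v(e')\neq0$. Its harmonic part $s$ differs from it by a $D'$-exact form. So $v(s)=v(e')\neq0$, as claimed.

\smallskip
{\em Conclusion.} On a nonempty open set $\mathcal U$ the $2n$ components of $s=(s_1,\dots,s_\ell)$ form a coframe. Let $x\in\mathcal U$, and let $P_j$ be the span of the components of $s_j$ at $x$. The spaces $P_j$ are independent and have dimension $2r_j\geq2$.

If $\alpha_j(x)\neq0$, then \eqref{span} forces $P_j={\rm span}(\alpha_j,\beta_j)$. So $\alpha_j(x)\in P_j$ for every $j$, and \eqref{sum} gives $\alpha_j(x)=0$ for every $j$. The harmonic forms $\alpha_j$ thus vanish on $\mathcal U$. The Laplacian has scalar principal symbol, so they vanish on $M$ by unique continuation \cite{Ar}. Hence $\chi_j=0$, and $k_j$ is parallel.
\end{proof}

\begin{lem}\label{amen}
Under assumption {\rm(d)} of Theorem $\ref{main}$, a finite cover of $M$ is almost nonnegative.
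\end{lem}
\begin{proof}
By a theorem of Moore \cite{Mo}, a closed amenable subgroup of ${\rm GL}(4n,\R)$ has a subgroup of finite index which preserves a flag of subspaces and a Euclidean conformal structure on each successive quotient. We apply this to the group generated by the closure of the holonomy group and by the unit quaternions. The subgroup obtained contains the unit quaternions and the restricted holonomy group, since these are connected. So a finite cover of $M$ satisfies the assumptions of Lemma \ref{rigid}, and there the $Q_j$ carry parallel metrics $k_j$.

Split $TM=\bigoplus Q_j$ as a quaternionic bundle. Then $\nabla=\nabla'+A$, where $\nabla'$ is the direct sum connection and $A_X$ maps $Q_j$ to $\bigoplus_{i<j}Q_i$. For $0<\delta<1$ the metric $h=\sum\delta^{-2j}k_j$ is $\nabla'$-parallel.

Along a geodesic with velocity $X$, the endomorphism $A_X$ and its $\nabla'$-derivative lower the index. Their $h$-norms are therefore at most $C\delta|X|_g$ and $C\delta|X|_g^2$, with $C$ independent of $\delta$. A $\nabla$-parallel field $Y$ satisfies $\nabla'_XY=-A_XY$. Differentiating $h(Y,Y)$ twice we get
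$$
|\nabla^2_{X,X}h(Y,Y)|\leq C\delta\,g(X,X)\,h(Y,Y)\,.
$$
Hence $B_h(X,Y)\geq-4C\delta\,g(X,X)$ for $h$-orthonormal pairs.
\end{proof}

\begin{lem}\label{hom}
Under assumption {\rm(b)} of Theorem $\ref{main}$, $w\leq Cg$ on $M\times[0,T)$.
\end{lem}
\begin{proof}
The automorphisms preserve $\nabla$ and form a Lie group. So there are vector fields $\xi_1,\dots,\xi_N$ which span $TM$ and whose Lie derivatives commute with $\Hess$. Let $\xi=\sum c_k\xi_k$, with $c$ a unit vector of $\R^N$. Differentiating \eqref{flow2} along $\xi$ and using the concavity of $\log\det$ we get
$$
|(\partial_t-\Delta_w)\xi\varphi|\leq C\,\tr_wg\,,\qquad(\partial_t-\Delta_w)\xi\xi\varphi\leq C\,\tr_wg\,.
$$
Fix $T'<T$. Let $P=\sum_k(\xi_k\varphi)^2$ and $m=1+\max_{M\times[0,T']}\sqrt P$, and consider
$$
G=\xi\xi\varphi+P/m-A\tilde\varphi\,.
$$
For a large constant $A$, independent of $T'$,
$$
(\partial_t-\Delta_w)G\leq C-\tr_wg-\frac2m\sum_k|d(\xi_k\varphi)|^2_w\,.
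$$
Maximize $G$ over $M\times[0,T']$ and over $c$. At $t=0$ we have $G=0$. At a maximum with $t>0$ we get $\tr_wg\leq C$, hence $w\leq Cg$, and then $\sum_k|d(\xi_k\varphi)|_g^2\leq Cm$. In both cases $\max G\leq Cm$. Thus $\xi\xi\varphi\leq Cm$ on $M\times[0,T']$ for all $c$.

Taylor's formula along the integral curves of $\pm\xi_k$ now gives $(\xi_k\varphi)^2\leq Cm\,{\rm osc}\,\varphi$. By Lemma \ref{zero}, $m\leq1+C\sqrt m$, so $m\leq C$. Therefore $|d\varphi|_g\leq C$ and
$$
\nabla^2\varphi(\xi,\xi)=\xi\xi\varphi-d\varphi(\nabla_\xi\xi)\leq C\,.
$$
Since the $\xi_k$ span $TM$, we obtain $\nabla^2\varphi\leq Cg$, and the claim follows.
\end{proof}

The remaining step is known \cite[Theorem 3.1]{BGV2}, and we only recall the argument.

\begin{lem}\label{conv}
If $w\leq Cg$ on $M\times[0,T)$, then $T=\infty$ and $\tilde\varphi$ converges in $C^\infty$ to a solution of \eqref{QMA}.
\end{lem}
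\begin{proof}
By Lemma \ref{zero}, $w$ is uniformly equivalent to $g$. In $I$-holomorphic coordinates $\Hess\varphi$ is obtained from the coordinate Hessian by summing its pull-backs under the $I_a$. The parabolic $C^{2,\alpha}$ estimate of \cite[Theorem 5.1]{Chu} therefore applies. Together with Schauder theory it bounds all derivatives of $\tilde\varphi$ uniformly in time, and $T=\infty$.

The function $\varphi_t$ solves a linear uniformly parabolic equation without zeroth order term. By the Harnack inequality its oscillation decays exponentially. Hence so does $\tilde\varphi_t$, and $\tilde\varphi$ converges uniformly and thus smoothly. Finally $\varphi_t$ tends to a constant $\log b$, which gives \eqref{QMA} in the limit.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
By Lemma \ref{conv} it suffices to show that $w\leq Cg$. In cases (a) and (c) this follows from Lemma \ref{lap} combined with Lemma \ref{strong} or Lemma \ref{circle}. Case (b) is Lemma \ref{hom}. In case (d) we lift $\varphi$ to the finite cover given by Lemma \ref{amen} and apply Lemma \ref{lap} there.
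\end{proof}

\section{Further developments}
The same estimates apply to the HKT-Ricci flow proposed in \cite{BGV1} and studied in \cite{BGV2,BS}. Up to a rescaling of time it reads
\begin{equation}\label{RF}
\partial_tw=\tfrac14\Hess\log\det(g^{-1}w)-\rho\,,\qquad w(0)=g\,,
\end{equation}
where $\rho$ is the hyperhermitian part of the Chern-Ricci tensor of $g$, suitably normalized. Let $T^*$ be the supremum of the $\tau$ such that $g-\tau\rho+\Hess\psi>0$ for some function $\psi$. It is conjectured in \cite{BGV2,BS} that $T^*$ is the maximal existence time. This was proved on hyperk\"ahler manifolds \cite{BGV2}, for $n=1$ \cite{BS}, and on locally conformally hyperk\"ahler manifolds \cite{GV3}.

\begin{cor}
Under any of the assumptions {\rm(a)--(d)}, the flow \eqref{RF} exists on $[0,T^*)$.
\end{cor}
\begin{proof}
Suppose that the maximal time satisfies $T<\tau<T^*$, and take $\psi$ as above. Then $w=g_t+\Hess\varphi$, where
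$$
g_t=g-t\rho+\frac t\tau\Hess\psi\,,\qquad\varphi_t=\tfrac14\log\det(g^{-1}w)-\frac\psi\tau\,,\qquad\varphi(\cdot,0)=0\,.
$$
The metrics $g_t$, $0\leq t\leq\tau$, are uniformly equivalent to $g$, and the maximum principle bounds $\varphi$. It also bounds $\varphi_t$ on $[0,T)$, through the usual identities
\begin{align*}
(\partial_t-\Delta_w)(t\varphi_t-\varphi-nt)&=-\tr_wg\,,\\
(\partial_t-\Delta_w)\big((\tau-t)\varphi_t+\varphi+nt\big)&=\tr_wg_\tau\,.
\end{align*}
The proofs of Lemmas \ref{lap} and \ref{hom} now go through. The only changes are a bounded term $\tr_h\partial_tg_t$ in the evolution of $\tr_hw$, and the relation $\Delta_w\varphi=n-\tr_wg_t$, which requires a smaller $\varepsilon$ in the first lemma and a larger $A$ in the second. So $\tr_gw$ is bounded on $[0,T)$. By \cite[Theorem 1.4]{BS} such a bound extends the flow past any $T<T^*$, a contradiction.
\end{proof}

By Theorem \ref{main}, the Alesker-Verbitsky conjecture would follow from a positive answer to a question which involves no nonlinear equation: is the Obata holonomy of a compact HKT manifold with trivial canonical bundle always amenable? Lemma \ref{rigid} excludes the non-compact abelian factors of the reductive part of the holonomy. Our argument says nothing about non-compact simple factors.

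\end{document}
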